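\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\CalE}{\mathcal{E}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remarks}[lemma]{Remarks}

\begin{document}

\title[Modulus of continuity of the integrated density of states]{The optimal modulus of continuity of the integrated density of states for random operators on Delone sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The integrated density of states of a finite range operator on a strictly ergodic Delone system jumps exactly at the energies of locally supported eigenfunctions. We determine how regular it is apart from these jumps. In one dimension it is log-H\"older continuous. In higher dimensions this fails, even for adjacency operators on substitution systems. There, for algebraic and for generic matrix entries, the modulus of continuity $w$ satisfies $\int_0 w(\eps)^2\,d\eps/\eps<\infty$, and this condition cannot be improved. For arbitrary entries, $w$ can tend to zero arbitrarily slowly.
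\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the regularity of the integrated density of states (IDS) of tight binding operators on Delone sets. Klassert, Lenz and Stollmann \cite{KLS} showed that, for strictly ergodic systems of finite type, the IDS jumps at an energy precisely if a locally supported eigenfunction with this energy exists. Lenz and Veseli\'c \cite{LV} proved in a general amenable setting that such eigenfunctions span the eigenspace; see \cite{Vep} for unimodular networks. These results identify the jumps, but they give no modulus of continuity for the rest of the IDS. The question of such a modulus is raised in \cite{DEFM}, where jumps are exhibited for Penrose and Ammann--Beenker Laplacians.

For Schr\"odinger operators on $\ZZ^d$ one has the log-H\"older bound $C/|\log\eps|$ of Craig and Simon \cite{CS}, which is optimal \cite{GK}. Bordenave \cite{Bor} has extended it to many graphs on which the hopping in one direction is invertible, with smaller powers of the logarithm in certain degenerate cases. Without a geometric assumption of this kind, the best bound known to us is $C|\log\eps|^{-1/2}$ for operators with integer entries. It is stated without proof by Thom \cite[Section 5]{Tho}, who remarks that its significance is unclear; see also \cite{ATV}.

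We prove two theorems, which together determine the optimal modulus in the setting of \cite{KLS}. The first one provides operators which have no locally supported eigenfunctions and whose IDS is nevertheless very irregular. In particular, the Craig--Simon bound fails in every dimension $d\ge2$. The mechanism is as follows. A dimerized chain of length $\ell$ has an eigenvalue $\alpha$ of size about $2^{-\ell}$. At this energy a site with a pendant vertex transmits only a fraction of order $|\alpha|$ of the amplitude. Hence $L$ such sites isolate the state up to an error $2^{-c\ell L}$, and repeating the arrangement puts mass of order $1/L$ into an interval of that length.

The second theorem shows that these examples are the worst possible ones. In one dimension, minimality rules out the mechanism just described: every finite range operator, however degenerate its hopping, has finitely many jumps and is log-H\"older continuous apart from them. In higher dimensions the modulus is square integrable with respect to $d\eps/\eps$ whenever the entries are algebraic or generic.

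\section{Notation and results}

Our framework is that of \cite{KLS,LS1,LS2}, and we recall it briefly.

\medskip

A set $\omega\subset\RR^d$ is a \emph{Delone set} if the distances between its points are bounded below and every point of $\RR^d$ lies within a bounded distance of $\omega$. A \emph{Delone dynamical system of finite type} (DDSF) $(\Omega,T)$ is a translation invariant set of Delone sets which is closed in the natural topology and has finite local complexity. The latter means that, for each radius, the balls of this radius centred at points of the sets $\omega\in\Omega$ contain only finitely many patterns up to translation. The system is \emph{strictly ergodic} if it is minimal and uniquely ergodic. In that case all its elements contain the same patterns, and each of these occurs with bounded gaps and with a uniform frequency.

\begin{definition}
A family $A=(A_\omega)_{\omega\in\Omega}$ of operators on the spaces $\ell^2(\omega)$ has \emph{finite range} if there is $r_A>0$ such that $A_\omega(x,y)=0$ for $\|x-y\|\ge r_A$, and $A_\omega(x,y)$ depends only on the translation class of the pattern of $\omega$ within distance $r_A$ of $\{x,y\}$, with $x$ and $y$ marked.
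\end{definition}

The numbers $A_\omega(x,y)$ form a finite set and are called the \emph{entries} of $A$. Let $\Omega$ be strictly ergodic and $A$ selfadjoint. For every $\omega\in\Omega$ and every sequence of cubes $Q_k$ with $|Q_k|\to\infty$, the eigenvalue counting measures of the restrictions $A_\omega|_{Q_k}$, divided by $|Q_k|$, converge weakly to a measure $\rho^A$ which depends on neither choice \cite{LS1,LS2}. This measure, or its distribution function, is the IDS. For continuous $g$,
\begin{equation}\label{trace}
\int g\,d\rho^A=\lim_{k\to\infty}\frac{\tr\, g(A_\omega|_{Q_k})}{|Q_k|}
=\lim_{k\to\infty}\frac{\tr\,(\chi_{Q_k}g(A_\omega))}{|Q_k|},
\end{equation}
since for polynomials the two traces differ by a boundary term.

Let $\CalE(A)$ be the set of energies at which $A_\omega$ has a locally (that is, finitely) supported eigenfunction. By minimality it does not depend on $\omega$. Our starting point is the following result.

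\begin{thm}[\cite{KLS}, see also \cite{LV}]\label{kls}
For a selfadjoint finite range operator $A$ on a strictly ergodic DDSF, $\rho^A(\{E\})>0$ if and only if $E\in\CalE(A)$.
\end{thm}

To make this quantitative we put
\[
w_A(\eps):=\sup_{|I|\le\eps}\Big(\rho^A(I)-\max_{E\in I\cap\CalE(A)}\rho^A(\{E\})\Big),\qquad 0<\eps\le\tfrac12 .
\]
Here $I$ runs through the closed intervals, and the maximum over the empty set is $0$. The ``only if'' part of Theorem \ref{kls} says exactly that $w_A(\eps)\to0$ as $\eps\to0$. The function $w_A$ dominates the modulus of continuity of the continuous part of the IDS. If $\CalE(A)=\emptyset$, it is the modulus of continuity of the IDS itself.

\begin{theorem}\label{examples}
Let $\varphi:(0,\frac12]\to[0,\infty)$ be nondecreasing with $\varphi(0+)=0$. In each of the following cases there are a strictly ergodic DDSF in $\RR^d$, a selfadjoint finite range operator $A$ on it, and $c>0$ such that
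\[
\CalE(A)=\emptyset\qquad\text{and}\qquad w_A(\eps)\ge c\,\varphi(\eps)\quad\text{for all }\eps\in(0,\tfrac12].
\]
\begin{itemize}
\item[(a)] $d=1$ and $\varphi(\eps)=1/|\log\eps|$. Here $A$ has entries $0,1,2$.
\item[(b)] $d\ge2$ and $\int_0^{1/2}\varphi(\eps)^2\,d\eps/\eps<\infty$. Here $A$ is the adjacency operator of a connected graph.
\item[(c)] $d\ge2$ and $\varphi$ is arbitrary. Here $A$ is an adjacency operator plus a potential.
\end{itemize}
In case {\rm(c)}, and in case {\rm(b)} for $\varphi(\eps)=|\log\eps|^{-\beta}$ with $\beta>\frac12$, the system can be chosen to come from a primitive substitution.
\end{theorem}

Our main theorem gives the matching upper bounds.

\begin{theorem}\label{main}
Let $A$ be a selfadjoint finite range operator on a strictly ergodic DDSF in $\RR^d$.
\begin{itemize}
\item[(a)] If $d=1$, then $\CalE(A)$ is finite and $w_A(\eps)\le C/|\log\eps|$ for some $C$.
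\item[(b)] If the entries of $A$ are algebraic numbers, then
\begin{equation}\label{square}
\int_0^{1/2}w_A(\eps)^2\,\frac{d\eps}{\eps}<\infty .
\end{equation}
\item[(c)] If $A,V_1,\dots,V_m$ are selfadjoint finite range operators with algebraic entries, then $A+\sum_j\lambda_jV_j$ satisfies \eqref{square} for Lebesgue almost every $\lambda\in\RR^m$. For $m=1$ the exceptional set has logarithmic capacity zero.
\end{itemize}
\end{theorem}

\begin{remarks}\mbox{}
\begin{itemize}
\item[(1)] As $w_A$ is monotone, \eqref{square} implies $w_A(\eps)=o(|\log\eps|^{-1/2})$. Thus an interval of small length $\eps$ and mass at least $|\log\eps|^{-1/2}$ contains the energy of a locally supported eigenfunction, and this single energy carries almost all of the mass. By Theorem \ref{examples}(b), the exponent $\frac12$ in Thom's bound cannot be increased.
\item[(2)] The selfadjoint operators of a given range form a finite dimensional real vector space, with a basis of operators having entries $0,1,\pm i$. So \eqref{square} holds for almost every such operator. By Theorem \ref{examples}(c), exceptions do occur for $d\ge2$, and no rate can be added to Theorem \ref{kls} in its full generality.
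\item[(3)] Part (b) applies to the Laplacians in \cite{DEFM}. The optimality statements concern classes of systems. We do not determine the modulus of any of these particular Laplacians.
\end{itemize}
\end{remarks}

\section{Preliminaries}

We first assemble the ingredients of the examples. At the end of the section we prove the lemma on band matrices behind Theorem \ref{main}(a).

\medskip

Let $s$ be a configuration on $\ZZ^d$ with letters in a finite alphabet, and let $N\ge2$. Assign distinct numbers $c_\sigma\in(0,\frac1{10N})$ to the letters $\sigma$ and put
\[
\omega_s:=\{z+jc_{s(z)}e_1: z\in\ZZ^d,\ 0\le j<N\}.
\]
The $N$ points belonging to $z$ form the \emph{cell} $z$. Cells and their letters can be recognized locally. Hence the hull $\Omega_s$ of $\omega_s$ is a DDSF, namely the suspension of the orbit closure of $s$, and it is strictly ergodic if this orbit closure is. Any rule which couples points in equal or neighbouring cells, depending only on their indices $j$ and on the letters and relative position of the cells, defines a finite range operator on $\Omega_s$. We use the standard criterion for Toeplitz configurations, cf.\ \cite{JK}.

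\begin{prop}\label{toeplitz}
Let $R_1\supset R_2\supset\cdots$ be periodic subsets of $\ZZ^d$ with empty intersection and densities tending to zero. If, for each $i$, $s$ agrees outside $R_i$ with a periodic configuration $s_i$, then $\Omega_s$ is strictly ergodic.
\end{prop}

\begin{proof}
A finite set $F$ misses some $R_i$. The pattern of $s$ on $F$ then recurs along the common periods of $R_i$ and $s_i$, which gives minimality. For any $i$, the numbers of occurrences of this pattern in $s$ and in $s_i$ inside a cube $Q$ differ by at most $\#F\cdot\#(R_i\cap Q)$. Hence its frequency exists uniformly.
\end{proof}

Lower bounds for $w_A$ will come from approximate eigenfunctions.

\begin{prop}\label{count}
Let $\alpha\in\RR$ and $\delta>0$. Suppose that $\ell^2(\omega\cap Q_k)$ contains $n_k$ unit vectors $\psi_i$ with disjoint supports, that $\|(A_\omega-\alpha)\psi_i\|\le\delta$, and that no point lies in the supports of more than two of the vectors $(A_\omega-\alpha)\psi_i$. Then
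\[
\rho^A([\alpha-2\delta,\alpha+2\delta])\ge\limsup_{k\to\infty} n_k/|Q_k| .
\]
\end{prop}

\begin{proof}
On the span of the $\psi_i$ we have $\|(A_\omega|_{Q_k}-\alpha)f\|\le\sqrt2\,\delta\|f\|$. So $A_\omega|_{Q_k}$ has at least $n_k$ eigenvalues in the closed interval in question, and the claim follows from weak convergence.
\end{proof}

The basic building block is a chain. Let $s\in\{+,-,0\}^\ZZ$ and $\eta\in\{\pm1,\pm2\}$. The cell $n$ consists of two vertices $a_n,b_n$. The symmetric matrix $H=H(s)$ is given by
\[
H(a_n,b_n)=p_n,\qquad H(b_n,a_{n+1})=q_n,\qquad H(a_n,a_{n+1})=t_n,
\]
with no other couplings, where
\[
(p_n,q_n,t_n)=\begin{cases}(\eta,1,0)&\text{if }s(n)=+,\\ (1,\eta,0)&\text{if }s(n)=-,\\ (1,0,1)&\text{if }s(n)=0.\end{cases}
\]
The underlying graph is a doubly infinite path with a leaf $b_n$ attached whenever $s(n)=0$. Since it is a tree, the sign of $\eta$ can be changed by conjugating with a diagonal matrix of signs. Unless stated otherwise, $\eta=2$.

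For a finite interval $J\subset\ZZ$ let $H_J$ be the restriction to the cells in $J$. Listing the vertices $a_n$ first, we have
\begin{equation}\label{inverse}
H_J=\begin{pmatrix}\Gamma&D^*\\ D&0\end{pmatrix},\qquad
H_J^{-1}=\begin{pmatrix}0&D^{-1}\\ (D^*)^{-1}&-(D^*)^{-1}\Gamma D^{-1}\end{pmatrix}.
\end{equation}
Here $\Gamma(n,n+1)=\Gamma(n+1,n)=t_n$, and $D$ is upper bidiagonal with $D(n,n)=p_n$ and $D(n,n+1)=q_n$. Thus $D^{-1}$ is upper triangular and
\begin{equation}\label{dinverse}
D^{-1}(m,n)=\frac{(-1)^{n-m}}{p_n}\prod_{j=m}^{n-1}\frac{q_j}{p_j}\qquad(m\le n).
\end{equation}
Let $V$ be multiplication by the characteristic function of the cells with $s(n)\ne0$.

\begin{lemma}\label{noeig}
Let $\eta\in\{\pm1,\pm2\}$, and let $\lambda\in\RR$ be zero or transcendental. Then $H+\lambda V$ has no finitely supported eigenfunction.
\end{lemma}

\begin{proof}
Let $f$ be one, with eigenvalue $E$. If $E=0$, then $\det(H_J+\lambda V_J)=0$ for large $J$. This is impossible, because the determinant is an integer polynomial in $\lambda$ which does not vanish at $0$ by \eqref{inverse}. If $E\ne0$, the equation $Ef(b_n)=f(a_n)$ at the leaves shows that $f$ vanishes at a leaf whenever it vanishes at its neighbour. So there is a last vertex $v$ of the path with $f(v)\neq0$. The eigenvalue equation at the next vertex of the path gives $f(v)=0$, a contradiction.
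\end{proof}

The next lemma is the main estimate for Theorem \ref{examples}. Exponentially small eigenvalues of dimerized stretches are familiar from the Dyson singularity, see \cite{KV}. Raising an exponentially small number to a high power to obtain extremely close eigenvalues is an idea that appears, for nonsymmetric integer matrices, in \cite{ALPS}.

\begin{lemma}\label{quasi}
Let $\ell\ge100$ and $L\ge100\ell$ be integers and $J_0=[0,L)\cap\ZZ$. Let $B\subset J_0$ be an interval of $\ell$ sites such that both components of $J_0\setminus B$ have at least $L/4$ sites. Let $Y\subset\ZZ$ satisfy
\begin{equation}\label{sparse}
\#(Y\cap J)\le(\#J+2\ell)/100\qquad\text{for every interval }J.
\end{equation}
Assume that the word $s|_{J_0}$ is of one of the following types.
\begin{itemize}
\item[(i)] The letter is $-$ on $B\triangle Y$ and $+$ elsewhere. Put $\delta=2^{-L/10}$.
\item[(ii)] The letter is $-$ on $B\cup Y$ and $0$ elsewhere. Put $\delta=2^{-\ell L/25}$.
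\end{itemize}
Then there are $\alpha\in\RR$ and a unit vector $\psi$ supported in the cells of $J_0$, both depending only on this word, such that $\|(H-\alpha)\psi\|\le\delta$. The vector $(H-\alpha)\psi$ is supported in the two cells adjacent to $J_0$.
\end{lemma}

\begin{proof}
Let $\alpha$ be an eigenvalue of $H_{J_0}$ of least modulus and $\psi$ a normalized eigenvector. The ratio $q_j/p_j$ equals $2$, $\frac12$, $0$ for the letters $-$, $+$, $0$, respectively. In $B$ there is no letter $0$, and there are at most $3\ell/100$ letters $+$. Applying \eqref{dinverse} to the endpoints of $B$ gives $\|H_{J_0}^{-1}\|\ge2^{0.94\ell-2}$, and so
\[
|\alpha|\le2^{-0.9\ell}.
\]

Let $J$ be a component of $J_0\setminus B$. Let $n_0$ be its endpoint adjacent to $B$ and $n_1$ its other endpoint. The restriction $\psi_J$ satisfies $(H_J-\alpha)\psi_J=\xi$, where $\xi$ is supported in the cell $n_0$ and $\|\xi\|\le2$. We will choose a weight $\Theta:J\to[1,\infty)$, acting on both vertices of each cell, with $\Theta(n_0)=1$ and
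\begin{equation}\label{weight}
\|\Theta H_J^{-1}\Theta^{-1}\|\le2^{\ell/2}.
\end{equation}
From $\Theta\psi_J=\Theta H_J^{-1}\Theta^{-1}(\alpha\Theta\psi_J+\xi)$ and $2^{\ell/2}|\alpha|\le\frac12$ we then get $\|\Theta\psi_J\|\le4\cdot2^{\ell/2}$. Only the two outermost cells of $J_0$ contribute to $(H-\alpha)\psi$, each through one edge of weight at most $2$. Hence
\begin{equation}\label{error}
\|(H-\alpha)\psi\|\le16\cdot2^{\ell/2}/\min\Theta(n_1),
\end{equation}
where the minimum is over the two components.

In case (i) take $\Theta(n)=2^{|n-n_0|/2}$. On $J$ we have $\Gamma=0$, and \eqref{dinverse}, \eqref{sparse} give $|D^{-1}(m,n)|\le2^{\ell/25-0.98(n-m)}$. By the Schur test, the norm in \eqref{weight} is at most
\[
2^{\ell/25}\sum_{j\ge0}2^{-0.48j}\le2^{\ell/25+2}\le2^{\ell/2}.
\]
Since $\Theta(n_1)\ge2^{L/8-1/2}$ and $100\le\ell\le L/100$, the bound \eqref{error} is at most $2^{-L/10}$.

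In case (ii) take $\Theta(n)=2^{\ell z(n)/4}$, where $z(n)$ is the number of $j$ with $s(j)=0$ and $\min(n,n_0)\le j<\max(n,n_0)$. The weight changes between $j$ and $j+1$ only if $q_j=0$. So $\Theta$ commutes with $D$, while $\|\Theta\Gamma\Theta^{-1}\|\le2^{\ell/4+1}$. By \eqref{sparse}, a run of letters $-$ in $J$ has length at most $\ell/25$, whence $\|D^{-1}\|\le2^{\ell/25+1}$. By \eqref{inverse}, the norm in \eqref{weight} is at most
\[
2^{\ell/25+1}+2^{2\ell/25+\ell/4+3}\le2^{\ell/2}.
\]
Finally, \eqref{sparse} gives $z(n_1)\ge0.99(L/4-1)-\ell/50\ge L/5$. Thus \eqref{error} is at most $2^{4+\ell/2-\ell L/20}\le2^{-\ell L/25}$.
\end{proof}

The set $Y$ allows us to use all scales within one word. Let $\ell_k,L_k$, $k\ge k_0$, be powers of two with
\begin{equation}\label{scales}
\ell_{k_0}\ge100,\qquad\ell_{k+1}\ge100\ell_k,\qquad L_{k+1}\ge100L_k,\qquad\sum_{k\ge k_0}\frac{\ell_k}{L_k}\le\frac1{100}.
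\end{equation}
Choose intervals $B_k\subset[L_k/4,3L_k/4)$ of $\ell_k$ sites and put $Y_k=B_k+L_k\ZZ$. We define words $u_k$ on $[0,L_k)$. The word $u_k$ of type (i) has the letter $-$ on $Y_{k_0}\triangle\cdots\triangle Y_k$ and $+$ elsewhere. The word $u_k$ of type (ii) has the letter $-$ on $Y_{k_0}\cup\dots\cup Y_k$ and $0$ elsewhere.

\begin{lemma}\label{words}
The word $u_k$ satisfies the hypotheses of Lemma \ref{quasi} with $\ell_k,L_k,B_k$. If $K\ge k$ and $u_K$ is cut into consecutive blocks of length $L_k$, at least half of the blocks equal $u_k$.
\end{lemma}

\begin{proof}
We have $\#(Y_j\cap J)\le\#J\cdot\ell_j/L_j+\ell_j$ and $\sum_{j<k}\ell_j\le\ell_k/99$. So $\bigcup_{j<k}Y_j$ and its subsets satisfy \eqref{sparse} with $\ell=\ell_k$. A block can differ from $u_k$ only if it meets some $Y_j$ with $k<j\le K$. The proportion of such blocks is at most $\sum_{j>k}(\ell_j+2L_k)/L_j\le\frac1{100}+\frac2{99}$.
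\end{proof}

For $d\ge2$ we embed chains into a connected unweighted graph. Let $s\in\{0,-\}^{\ZZ^d}$ and $N=13$. The cell $z$ consists of a \emph{hub} $h_z$ and vertices $a_{z,j},b_{z,j}$ with $j\in\ZZ/6\ZZ$. The edges are
\begin{gather*}
h_z\sim h_{z+e_i}\quad(1\le i\le d),\qquad h_z\sim a_{z,j},\qquad a_{z,j}\sim b_{z,j},\\
a_{z,j}\sim a_{z+e_1,j}\quad\text{if }s(z)=0,\qquad b_{z,j}\sim a_{z+e_1,j\pm1}\quad\text{if }s(z)=-.
\end{gather*}
Let $G$ be the adjacency operator of this graph. Let $V$ be multiplication by the characteristic function of the vertices $a_{z,j},b_{z,j}$ with $s(z)=-$. Both are finite range operators on $\Omega_s$. A \emph{row} is a set $z+\ZZ e_1$, and the letters along it define a chain.

\begin{lemma}\label{graph}
{\rm(a)} For every row, the chain operator $H+\lambda V$ is unitarily equivalent to the restriction of $G+\lambda V$ to an invariant subspace, by an isometry which preserves cells.

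{\rm(b)} If $\lambda$ is zero or transcendental, $G+\lambda V$ has no finitely supported eigenfunction.
\end{lemma}

\begin{proof}
Compress $G+\lambda V$ to the vertices of one row other than the hubs. The Fourier transform in $j$ decomposes this compression into the chain operators with $\eta=2\cos(\pi k/3)\in\{\pm1,\pm2\}$, $0\le k\le5$. The component with $\eta=-2$ consists of functions proportional to $(-1)^j$. These sum to zero around each hub, so the component is invariant under $G+\lambda V$. This proves (a).

Let $f$ be a finitely supported eigenfunction. Among the rows which meet its support, choose one with maximal second coordinate. For $z$ in this row, the eigenvalue equation at $h_{z+e_2}$ gives $f(h_z)=0$. So the restriction of $f$ to the row is an eigenfunction of the compression above, contradicting Lemma \ref{noeig}.
\end{proof}

We turn to band matrices. Let $H$ be a matrix on $\ZZ$ with $H(m,n)=0$ for $|m-n|>r$, where $r\geq1$. We call $H$ \emph{repetitive} if, for every finite interval $J$, the array $(H(m,m+j))_{m\in J,\,|j|\le r}$ reappears in every sufficiently long interval. The next lemma says that a solution which starts at some site can be terminated within a bounded distance.

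\begin{lemma}\label{band}
Let $H$ be a repetitive band matrix. There is $\ell$ with the following property. If $f:\ZZ\to\CC$ vanishes on $(-\infty,n)$ and $Hf=0$ on $(-\infty,n+\ell]$, then there is $g$ supported in $[n,n+\ell]$ with $Hg=0$ on $\ZZ$ and $g(n)=f(n)$.
\end{lemma}

\begin{proof}
For $J=[x,y]$ with $y-x\ge2r$, let $U(J)$ be the space of functions on $[x-r,y+r]$ with $Hf=0$ on $J$. Let $U_-(J)$ and $U_+(J)$ be the subspaces of functions vanishing on $[x-r,x+r-1]$ and on $[y-r+1,y+r]$, respectively. Put
\[
\kappa(J)=\dim U(J)/(U_-(J)+U_+(J)).
\]
For an interval $J'\supset J$, let $\mathcal N$ be the space of those $f\in U(J')$ whose restriction to $[x-r,y+r]$ has the form $f_-+f_+$ with $f_\pm\in U_\pm(J)$. Given such an $f$, define $g$ on the domain of $f$ by
\begin{equation}\label{glue}
g=f\ \text{ up to }x+r-1,\qquad g=f_+\ \text{ on }[x-r,y+r],\qquad g=0\ \text{ from }y-r+1\text{ on}.
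\end{equation}
These prescriptions agree where they overlap, and each equation $Hg(m)=0$ involves only one of the three regions. Hence $g\in U_+(J')$ and $f-g\in U_-(J')$. This shows that $\mathcal N\subset U_-(J')+U_+(J')$, and therefore
\[
\kappa(J')\le\dim U(J')/\mathcal N\le\kappa(J).
\]
If $\kappa(J')=\kappa(J)$, it follows that $\mathcal N=U_-(J')+U_+(J')$.

The nonnegative integer $\kappa(J)$ depends only on the rows of $H$ in $J$, and it attains its minimum on some interval. By repetitivity and monotonicity there is $\ell\ge2r$ such that $\kappa([x,y])$ is minimal whenever $y-x\ge\ell$.

Now let $f$ be as in the statement, and take $J=[n,n+\ell]$ and $J'=[n-r,n+\ell]$. The restriction of $f$ belongs to $U_-(J')$, hence to $\mathcal N$. The function $g$ in \eqref{glue} lies in $U_-(J')\cap U_+(J')$ and satisfies $g(n)=f(n)$. Its extension by zero has the required properties.
\end{proof}

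\section{Proofs}

We prove Theorem \ref{examples} first and then Theorem \ref{main}. In the former it suffices to consider small $\eps$, since $w_A$ is positive and monotone when $\CalE(A)=\emptyset$. For the operators below we will repeatedly use the following consequence of Proposition \ref{count}: if $\CalE(A)=\emptyset$ and disjoint copies of a word as in Lemma \ref{quasi} occur in the chains with density at least $\theta$, then $w_A(4\delta)\ge\theta$.

\begin{proof}[Proof of Theorem \ref{examples}]
(a) Take $\ell_k=128^k$ and $L_k=128^{2k+1}$ for $k\ge1$, so that \eqref{scales} holds. Choose $B_k=(x_k,x_k+\ell_k]$ with $\ell_k\mid3x_k+1$. Every integer lies in only finitely many $Y_k$. Let $\sigma(n)=-$ if this number is odd and $\sigma(n)=+$ otherwise. On $[0,L_K)$ the sequence $\sigma$ equals the word $u_K$ of type (i).

To obtain unique ergodicity we record only the changes of sign, as in the two-point extensions behind the nonuniform cocycles of \cite{Wal}. Put $\tau(n)=1$ if $\sigma(n)\ne\sigma(n+1)$, and $\tau(n)=0$ otherwise. The characteristic function of $Y_k$ changes between $n$ and $n+1$ only if $n\in R_k:=\{n:\ell_k\mid3n+1\}$. Thus $\tau$ agrees with a periodic sequence outside $R_k$, and $\Omega_\tau$ is strictly ergodic by Proposition \ref{toeplitz}.

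Use cells of four points $a_n^\pm,b_n^\pm$. Join $a_n^\pm$ to $b_n^\pm$ with the weight $p$ of the letter $\pm$. Join $b_n^\pm$, with the weight $q$ of the letter $\pm$, to $a_{n+1}^\pm$ if $\tau(n)=0$ and to $a_{n+1}^\mp$ if $\tau(n)=1$. This defines a finite range operator with $A_{\omega_\tau}=H(\sigma)\oplus H(-\sigma)$. Lemma \ref{noeig} gives $\CalE(A)=\emptyset$. Lemma \ref{words}, used along the cubes $[0,L_K)$, gives
\[
w_A(\eps_k)\ge\frac1{2L_k},\qquad\eps_k:=4\cdot2^{-L_k/10}.
\]
For $\eps_k\le\eps\le\eps_{k-1}$ we have $|\log\eps|\ge cL_k$, because $L_k/L_{k-1}$ is constant. The claim follows.

\medskip

(b) Put $\eps_k=4\cdot2^{-2^{20k}/25}$ and $\gamma_k=2^{10k}\varphi(\eps_{k-1})$ for $k\ge2$. The integral of $\varphi^2\,d\eps/\eps$ over $[\eps_{k-1},\eps_{k-2}]$ is at least $c\gamma_k^2$ for $k\ge3$, so $\sum\gamma_k^2<\infty$. Choose $1=K_0<K_1<\cdots$ with $\sum_{k>K_i}\gamma_k^2\le8^{-i}$ for $i\ge1$, and define $i(k)$ by $K_{i(k)}<k\le K_{i(k)+1}$. Then $2^{i(k)}\gamma_k$ is square summable, and so is
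\[
\beta_k:=\sup_{j\ge2}\,2^{-|j-k|}\big(2^{i(j)}\gamma_j+2^{-j}\big).
\]
Let $m_k=\lfloor-\log_2\beta_k\rfloor$. Then
\[
|m_{k+1}-m_k|\le1,\qquad m_k\le k,\qquad\sum_k4^{-m_k}<\infty,\qquad2^{-m_k}\ge2^{i(k)}\gamma_k.
\]
Hence $\ell_k=2^{10k-m_k}$ and $L_k=2^{10k+m_k}$ satisfy \eqref{scales} for a sufficiently large $k_0$. Let $u_k$ be the corresponding words of type (ii). Since $\ell_kL_k=2^{20k}$, the error $\delta$ for $u_k$ in Lemma \ref{quasi} equals $\eps_k/4$.

We define $s\in\{0,-\}^{\ZZ^d}$ row by row. If $2^i$ is the highest power of two dividing $3z_2+1$, the row through $z$ carries the periodic repetition of $u_{K_{i+1}}$, starting at $z_1=0$. If $K_{i+1}<k_0$, it carries only zeros. Proposition \ref{toeplitz} applies with $R_i=\{z:2^i\mid3z_2+1\}$. Let $A=G$, so that $\CalE(A)=\emptyset$ by Lemma \ref{graph}.

The rows with index $i(k)$ have density $2^{-i(k)-1}$. Lemmas \ref{words} and \ref{graph} therefore give, for $k\ge k_0$,
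\[
w_A(\eps_k)\ge\frac{2^{-i(k)-1}}{2L_k}\ge\frac{2^{-10k}\gamma_k}{4}=\frac{\varphi(\eps_{k-1})}4 .
\]
By monotonicity, $w_A\ge\varphi/4$ on $[\eps_k,\eps_{k-1}]$. This proves (b) for general $\varphi$.

For the statement on substitutions, fix an integer $M\ge100$. Let $S$ replace a letter $\sigma\in\{0,-\}$ by the block on $\{0,\dots,M-1\}^d$ whose letter at $x$ is
\[
\sigma\ \text{ if }x_2\ne0,\qquad-\ \text{ if }x_2=0,\ x_1=\lfloor M/2\rfloor,\qquad0\ \text{ otherwise}.
\]
This substitution is primitive, so its subshift is strictly ergodic \cite{Sol}. Let $s$ belong to the subshift and again let $A=G$. For each $k\ge1$, $s$ is tiled by blocks $S^{k+1}(\sigma)$. Consider the rows of such a block for which the leading one of the $k+1$ digits of $x_2$ in base $M$ is zero and all the others are nonzero. Each of them carries the word of type (ii) with $L=M^{k+1}$, $\ell=M^k$, $Y=\emptyset$ and $B$ starting at $\lfloor M/2\rfloor\ell$. Counting these rows gives
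\[
w_A\big(4\cdot2^{-M^{2k+1}/25}\big)\ge\frac{(M-1)^k}{M^{2k+2}}=\frac{(M^{2k})^{-\beta(M)}}{M^2},\qquad\beta(M):=1-\frac{\log(M-1)}{2\log M}.
\]
As in (a), it follows that $w_A(\eps)\ge c|\log\eps|^{-\beta(M)}$. Since $\beta(M)\to\frac12$ as $M\to\infty$, every exponent $\beta>\frac12$ is covered.

\medskip

(c) We use the substitution system with $M=100$. We first show that
\[
\Lambda:=\{\lambda\in[1,3]:0\in\CalE(G+\lambda V)\}
\]
is dense in $[1,3]$. For arbitrarily large $\ell$, some row contains a run $J=(m,n)$ of $\ell$ letters $-$ with $s(m)=s(n)=0$. Suppose that $(H_J+\lambda)f=0$ with $f\ne0$. Extend $f$ by
\[
f(b_m)=-f(a_{m+1}),\qquad f(b_n)=-2f(b_{n-1}),
\]
and by zero elsewhere. Then $(H+\lambda V)f=0$, so $0\in\CalE(G+\lambda V)$ by Lemma \ref{graph}(a). The matrices $H_J$ are finite sections of the Jacobi matrix with alternating off-diagonal entries $1,2$, whose spectrum is $[-3,-1]\cup[1,3]$. Each point of this set has finitely supported approximate eigenvectors, and is thus a limit of eigenvalues of the $H_J$. This proves density.

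For $\lambda_*\in\Lambda$, the mass $\mu(\lambda_*):=\rho^{G+\lambda_*V}(\{0\})$ is positive by Theorem \ref{kls}. As $\|V\|\le1$, Weyl's inequality for the restrictions to cubes and weak convergence give
\begin{equation}\label{weyl}
\rho^{G+\lambda V}([-\eps/2,\eps/2])\ge\mu(\lambda_*)\qquad\text{if }|\lambda-\lambda_*|\le\eps/2 .
\end{equation}

We now construct two Liouville type numbers which are well approximated on alternating scales. Enumerate the real algebraic numbers as $\xi_1,\xi_2,\dots$. Put $I_{-1}=I_0=[1,3]$ and $\eps_0=\frac12$, and pick $\lambda_1\in\Lambda\cap(1,3)$. For $j=1,2,\dots$ choose, in this order,
\begin{itemize}
\item a point $\lambda_{j+1}\in\Lambda$ in the interior of $I_{j-1}$;
\item a number $\eps_j\in(0,\eps_{j-1}/2)$ with $\varphi(\eps_j)\le\mu(\lambda_{j+1})$;
\item a nondegenerate closed interval $I_j\subset I_{j-2}\cap[\lambda_j-\eps_j/2,\lambda_j+\eps_j/2]$ which avoids $\xi_1,\dots,\xi_j$.
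\end{itemize}
Let $\lambda'$ lie in all $I_j$ with $j$ odd, and $\lambda''$ in all $I_j$ with $j$ even. Both numbers are transcendental. Using cells of $26$ points, put
\[
A=(G+\lambda'V)\oplus(G+\lambda''V).
\]
Then $\CalE(A)=\emptyset$ by Lemma \ref{graph}(b). By \eqref{weyl}, $w_A(\eps_{j+1})\ge\mu(\lambda_{j+1})\ge\varphi(\eps_j)$. Hence $w_A\ge\varphi$ on each interval $[\eps_{j+1},\eps_j]$ with $j\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Fix $\omega$ and enumerate its points in increasing order. Every finite range operator then becomes a repetitive band matrix on $\ZZ$ with finitely many entries. Fix $E_0\in\RR$ and put $H=A_\omega-E_0$.

We first remove the locally supported eigenfunctions at $E_0$. Let $\ell$ be given by Lemma \ref{band}, and let $\Pi_n$ be the orthogonal projection onto the solutions of $Hf=0$ supported in $[n,n+\ell]$. The ranges of the $\Pi_n$ span all finitely supported solutions. Indeed, if such a solution starts at $n$ and extends beyond $n+\ell$, then subtracting the function $g$ of Lemma \ref{band} shortens its support.

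The sum $P=\sum_n\Pi_n$ is given by a local rule, so it defines a finite range operator on $\Omega$. Put $A'=A+P$ and $H'=H+P$. We have $HP=0=PH$. If $H'f=0$ for a finitely supported $f$, then $H^2f=0$, so $Hf=0$ and $Pf=0$. Thus $f$ lies in the span of the ranges of the $\Pi_n$ and is orthogonal to it, and $f=0$. Hence $E_0\notin\CalE(A')$.

The operators $A_\omega$ and $A'_\omega$ both leave $\ker H$ invariant, and they agree on its orthogonal complement. So $g(A_\omega)\le g(A'_\omega)$ for every continuous $g\ge0$ with $g(E_0)=0$. By \eqref{trace},
\begin{equation}\label{compare}
\rho^A\le\rho^{A'}\qquad\text{on }\RR\setminus\{E_0\}.
\end{equation}
If $E_0\notin\CalE(A)$, then simply $A'=A$.

Next we prove a weighted estimate for $H'$. Let $r$ be its band width and $\ell'$ the number provided by Lemma \ref{band} for $H'$. There is $C_0$ such that, for all $f$ and $n$,
\begin{equation}\label{local}
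|f(n)|\le C_0\Big(\sum_{m=n-r}^{n+\ell'}|H'f(m)|+\sum_{m=n-2r}^{n-1}|f(m)|\Big).
\end{equation}
To see this, suppose that the right side vanishes. Then Lemma \ref{band} applies to $f\chi_{[n,\infty)}$, and $f(n)=0$ because $E_0\notin\CalE(A')$. Both sides of \eqref{local} are seminorms in finitely many values of $f$. So \eqref{local} holds for each $n$ with some constant. The constant is uniform because only finitely many local arrays of $H'$ occur.

Put $\|f\|_\gamma^2=\sum_ne^{-2\gamma n}|f(n)|^2$. For finitely supported $f$ and $\gamma>0$, \eqref{local} gives
\[
\|f\|_\gamma\le C_0(r+\ell'+1)e^{\gamma\ell'}\|H'f\|_\gamma+2rC_0e^{-\gamma}\|f\|_\gamma .
\]
Fix $\gamma$ with $2rC_0e^{-\gamma}\le\frac12$. Then $\|f\|_\gamma\le C_1\|H'f\|_\gamma$ for some $C_1$. Consequently $\|f\|_\gamma\le2C_1\|(A'_\omega-E)f\|_\gamma$ whenever $|E-E_0|\le1/(2C_1)$. For such $E$, and for $f$ supported in an interval of $L$ sites, we obtain
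\begin{equation}\label{carleman}
\|f\|\le2C_1e^{\gamma(L+r)}\|(A'_\omega-E)f\|.
\end{equation}

We conclude by counting dimensions, in the manner of \cite{BK}. Let $\eps$ be small and $L=\lfloor|\log\eps|/(2\gamma)\rfloor$, so that $2C_1e^{\gamma(L+r)}\eps<1$. Label the points of $\omega\cap Q_k$ by $1,\dots,N$. Let $F$ consist of the last $2r$ of these sites and of those congruent to $1,\dots,2r$ modulo $L$.

Suppose that $A'_\omega|_{Q_k}$ has more than $\#F$ eigenvalues in $(E-\eps,E+\eps)$. Then the corresponding spectral subspace contains some $f\ne0$ vanishing on $F$. As $f$ vanishes near both ends, $\|(A'_\omega-E)f\|\le\eps\|f\|$. Moreover, $f$ is a sum of pieces supported in intervals of at most $L$ sites and separated by at least $2r$ zeros. The images of these pieces under $A'_\omega-E$ have disjoint supports. So \eqref{carleman} holds for $f$ itself, which is a contradiction.

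Since $\#F\le2r(N/L+2)$ and $N\le C|Q_k|$, we obtain
\[
\rho^{A'}((E-\eps,E+\eps))\le C/|\log\eps|\qquad\text{for }|E-E_0|\le1/(2C_1)\text{ and small }\eps .
\]
By \eqref{compare}, the same bound holds for $\rho^A$ once the point $E_0$ is removed, and this removal is needed only if $E_0\in\CalE(A)$. In particular, $\rho^A$ has no atom other than $E_0$ near $E_0$. Cover the compact support of $\rho^A$ by finitely many of these neighbourhoods. This gives the bound on $w_A$ and shows that $\rho^A$ has finitely many atoms. By Theorem \ref{kls}, $\CalE(A)$ is finite.

\medskip

(b), (c) We treat (b) as the case $m=0$ of (c), and write $A^\lambda=A+\sum_j\lambda_jV_j$. For a finite measure $\rho$ put
\[
\mathcal I(\rho)=\iint_{x\ne y}\log^+\frac1{|x-y|}\,d\rho(x)\,d\rho(y).
\]
It suffices to show that $\mathcal I(\rho^{A^\lambda})<\infty$. Indeed, let $\rho=\rho^{A^\lambda}$, let $|I|\le\eps$, and let $\mu$ be the largest mass of an atom in $I$. Then
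\[
(\rho(I)-\mu)^2\le\rho(I)^2-\sum_{E\in I}\rho(\{E\})^2\le(\rho\otimes\rho)\{(x,y):0<|x-y|\le\eps\}.
\]
By Theorem \ref{kls}, the right side is therefore an upper bound for $w_{A^\lambda}(\eps)^2$. Its integral over $(0,1)$ with respect to $d\eps/\eps$ equals $\mathcal I(\rho)$.

Let $\rho_k^\lambda$ be the normalized eigenvalue counting measure of $A_\omega^\lambda|_{Q_k}$. The integrand in $\mathcal I$, extended by zero to the diagonal, is nonnegative and lower semicontinuous. Hence
\begin{equation}\label{lsc}
\mathcal I(\rho^{A^\lambda})\le\liminf_{k\to\infty}\mathcal I(\rho_k^\lambda).
\end{equation}
To bound the right side we apply L\"uck's determinant argument \cite{Lue} to differences of eigenvalues, which amounts to the use of discriminants in \cite{Tho}. We then average over $\lambda$.

After multiplying all operators by a positive integer, we may assume that their entries are algebraic integers in a number field $\mathbb K$. Put
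\[
X(\lambda)=A_\omega^\lambda|_{Q_k}\otimes1-1\otimes A_\omega^\lambda|_{Q_k}.
\]
This matrix has size $N\le C|Q_k|^2$. Its eigenvalues are the differences $E_i-E_j$ of the eigenvalues of $A_\omega^\lambda|_{Q_k}$. Expand $\det(t-X(\lambda))$ in powers of $t$, and let $\Delta(\lambda)$ be the lowest coefficient which is not the zero polynomial. It has degree at most $N$, and its coefficients are algebraic integers in $\mathbb K$.

Fix $R\ge1$. Apply any embedding $\mathbb K\to\CC$ to the entries, and let $\lambda\in\CC^m$ satisfy $|\lambda_j|\le R$ for all $j$. The resulting matrix $X(\lambda)$ has bounded entries, and boundedly many nonzero ones in each row and column. So its norm is at most some $C_R\ge1$ which is independent of $k$. The corresponding conjugate of $\Delta$ is thus bounded by $(2C_R)^N$ on this polydisc. By Cauchy's estimate, the same bound holds for all conjugates of all coefficients of $\Delta$. A nonzero algebraic integer has field norm of modulus at least $1$. Therefore every nonzero coefficient $a$ of $\Delta$ satisfies
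\begin{equation}\label{height}
\log|a|\ge-CN.
\end{equation}
If $\lambda\in[-R,R]^m$ and $\Delta(\lambda)\ne0$, then $|\Delta(\lambda)|=\prod_{E_i\ne E_j}|E_i-E_j|$. It follows that
\begin{equation}\label{energy}
|Q_k|^2\,\mathcal I(\rho_k^\lambda)\le N\log C_R-\log|\Delta(\lambda)|,
\end{equation}
and this is trivially true if $\Delta(\lambda)=0$. For $m=0$, \eqref{lsc}, \eqref{height} and \eqref{energy} prove (b).

For $m\ge1$, let $\nu$ be a probability measure on $[-R,R]$ such that
\begin{equation}\label{potential}
\int\log|x-z|\,d\nu(x)\ge-C_\nu\qquad\text{for all }z\in\CC,
\end{equation}
with some $C_\nu\ge0$. Factor $\Delta$ as a polynomial in $\lambda_1$ and integrate over this variable. Repeat this with the leading coefficient and the variable $\lambda_2$, and so on. We obtain
\[
\int\log|\Delta|\,d\nu^{\otimes m}\ge\log|a|-mC_\nu N,
\]
where $a$ is the lexicographically leading coefficient of $\Delta$. By \eqref{height} and \eqref{energy}, the integrals $\int\mathcal I(\rho_k^\lambda)\,d\nu^{\otimes m}(\lambda)$ are bounded in $k$. By Fatou's lemma, the Borel set
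\[
\mathcal B=\{\lambda\in\RR^m:\liminf_k\mathcal I(\rho_k^\lambda)=\infty\}
\]
is a null set for $\nu^{\otimes m}$. By \eqref{lsc}, it contains all exceptional $\lambda$.

Normalized Lebesgue measure on $[-R,R]$ satisfies \eqref{potential}, so $\mathcal B$ has Lebesgue measure zero. By Frostman's theorem \cite[Theorem 3.3.4]{Ran}, the equilibrium measure of any compact set of positive logarithmic capacity also satisfies \eqref{potential}. For $m=1$, the set $\mathcal B$ therefore contains no such compact set, and it has capacity zero.
\end{proof}

\end{document}
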